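\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Integrability via a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Wojtkowski's theorem on the robust
integrability of $L-F$ systems. One substitution turns such a system
into Newton's equation on the line, followed by a quadrature, and the
invariant tori come from oscillations in a potential well.

One inequality for a quadratic form then treats the linear vector
fields $F$ and their $C^1$-small perturbations together. The tori fill
an open set of full measure.
\end{abstract}

\maketitle

\section{Introduction}

We consider the $L-F$ systems of Wojtkowski \cite{W}. They are
left-invariant second order equations on a quotient of a solvable Lie
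group, determined by a matrix $L$ and a vector field $F$ in
$\mathbb R^n$. Among them are the integrable geodesic flows of Butler
\cite{Bu}, and of Bolsinov and Taimanov \cite{B-T1}, lifted to a cyclic
cover. In general they are neither hamiltonian nor volume preserving.

The main result of \cite{W}, Theorems 6.1 and 6.2 there, says that the
trajectories of $F$ which cross the unit ball give rise to open sets of
invariant tori. If $F$ is linear, with eigenvalues on both sides of the
imaginary axis, then the tori are dense, and they stay dense when $F$
is perturbed. We give a simpler proof of these two theorems in full
(Section 5).

The original proof, which is the only one we know of, has several
stages. The flow is written as a group extension of a flow on a sphere.
That flow is compared with $F$ by a time change which is singular on the
equator. A limiting argument brings the trajectories to the equator in
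finite time, and the principle of symmetric orbits for reversible
systems closes them up. Finally the tori are assembled as suspensions
of translations.

We replace these stages by one substitution. If $\varphi^s$ is the flow
of $F$, then each trajectory of the system is described by a particle
on the line with the potential energy $\frac12|\varphi^s\zeta|^2$, for a
constant vector $\zeta$. The substitution is regular everywhere. A
trajectory of $F$ which crosses the ball is a potential well, and the
torus can be written down explicitly (Section 3).

For geodesic flows an effective potential is familiar. It appears in
Bolsinov and Taimanov \cite{B-T2}, in Bolsinov, Dullin and Veselov
\cite{B-D-V}, and in Section 11 of \cite{W}. The fact that one component
of the velocity moves along a trajectory of $F$ is contained in Theorem
5.2 of \cite{W}. What we add is that this fact, taken as the starting
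point, yields a potential for every $F$. A related reduction goes back
to Routh's work on a ball rolling on a surface of revolution. Invariant
tori over periodic reduced motions were constructed for compact symmetry
groups by Field and by Hermans. The paper of Fass\`o and Giacobbe
\cite{F-G} gives an account of both subjects.

The density of the tori is obtained in \cite{W} from the instability of
the linear flow. Persistence is stated there without a specified
topology, and the proof in the arXiv version does not discuss it. We
obtain both from one estimate, in the $C^1$ topology, and with full
measure in place of density (Section 4). The quadratic form which we use
is the one from Lyapunov's proof of instability by the first
approximation \cite{L}. Applying such a form to the difference of two
solutions is the usual cone argument, see for example Zgliczy\'nski
\cite{Z}.

No result of the papers above is assumed. Besides elementary facts on
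differential equations we need only the theorems of Fubini and Sard.

\section{The dynamical systems}

Let $L$ be a real $n\times n$ matrix, $\Gamma_0\subset\mathbb R^n$ a
lattice of rank $n$, and $\mathbb T^n=\mathbb R^n/\Gamma_0$. The
configuration space $M=\mathbb T^n\times\mathbb R$ is the left quotient
by $\Gamma_0$ of the group with the product
$(w,u)(w',u')=(w+e^{uL}w',u+u')$. Left translations give coordinates
$(w,u;\xi,\eta)$ in $TM=M\times\mathbb R^n\times\mathbb R$. The
{\it $L-F$ system} of a smooth vector field $F$ in $\mathbb R^n$ is
\begin{equation}\label{LF}
\dot w=e^{uL}\xi,\quad \dot u=\eta,\quad
\dot\xi=\eta F(\xi),\quad \dot\eta=-\langle F(\xi),\xi\rangle .
\end{equation}
It is called {\it quadratic} when $F$ is linear.

The function $H=\frac12(|\xi|^2+\eta^2)$ is a first integral. Hence
$\xi$ and $\eta$ stay bounded, and \eqref{LF} defines a complete flow
$\Psi^t$. This flow commutes with the translations in $w$. For $r>0$ we
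put $S_rM=\{H=r^2/2\}$, so that $SM=S_1M$ is the unit sphere bundle.
By $B_r$ we denote the open ball $\{|\xi|<r\}$ in $\mathbb R^n$.

We assume that $F$ has a complete flow $\varphi^s$. This costs nothing.
The system on $SM$ depends only on the restriction of $F$ to
$\overline B_1$, which can be extended with compact support. The fields
which we consider for the whole of $TM$ are globally Lipschitz.

\section{Invariant tori over potential wells}

For $\zeta\in\mathbb R^n$ we introduce the {\it potential}
\[
V_\zeta(s)=\tfrac12|\varphi^s\zeta|^2,\qquad\text{so that}\qquad
V_\zeta'(s)=\langle F(\varphi^s\zeta),\varphi^s\zeta\rangle .
\]
Given a point $p=(w_0,u_0;\zeta,\eta_0)\in TM$, consider the submanifold
\[
\Sigma(p)=\{(w,u_0+s;\varphi^s\zeta,\eta)\ |\
w\in\mathbb T^n,\ (s,\eta)\in\mathbb R^2\},
\]
with the coordinates $(w,s,\eta)$. It contains $p$.

\begin{proposition}\label{newton}
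The submanifold $\Sigma(p)$ is invariant. On it
$H=\frac12\eta^2+V_\zeta(s)$, and the system \eqref{LF} reads
\begin{equation}\label{N}
\dot s=\eta,\quad \dot\eta=-V_\zeta'(s),\quad \dot w=g(s),
\end{equation}
where $g(s)=e^{(u_0+s)L}\varphi^s\zeta$.
\end{proposition}

\begin{proof}
Take a solution of \eqref{N} and put $u=u_0+s$, $\xi=\varphi^s\zeta$.
Then $\dot\xi=\dot s\,F(\xi)=\eta F(\xi)$, and the other three equations
of \eqref{LF} are the equations \eqref{N}.
\end{proof}

\begin{definition}\rm
A point $\zeta\in B_r$ is {\it escaping} from $B_r$ if there are
$s_-<0<s_+$ such that
\[
V_\zeta<\tfrac{r^2}2\ \text{ on }(s_-,s_+),\qquad
V_\zeta(s_\pm)=\tfrac{r^2}2,\qquad V_\zeta'(s_-)<0<V_\zeta'(s_+).
\]
\end{definition}

In other words the trajectory of $F$ through $\zeta$ reaches the sphere
$\partial B_r$ in both directions of time, and the first contacts are
transversal. For $r=1$ this is Definition 5.1 of \cite{W}. As there, a
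flow on a torus is called {\it quasi-periodic} if it is smoothly
conjugate to a linear flow.

\begin{theorem}\label{torus}
Let $p=(w_0,u_0;\zeta,\eta_0)\in S_rM$, with $\zeta$ escaping from
$B_r$. Then the connected component $\mathcal T(p)$ of $p$ in
$\Sigma(p)\cap S_rM$ is an invariant torus of dimension $n+1$ with a
quasi-periodic flow. It is the orbit of $p$ under the joint action of
$\Psi^t$ and the translations in $w$.
\end{theorem}

\begin{proof}
The two arcs $\eta=\pm\sqrt{r^2-2V_\zeta(s)}$, $s_-\le s\le s_+$, form a
closed curve $\gamma$ through $(0,\eta_0)$. Since $V_\zeta>r^2/2$ just
outside $[s_-,s_+]$, this curve is a component of the energy level, and
$\mathcal T(p)=\mathbb T^n\times\gamma$. The vector field
$(\eta,-V_\zeta'(s))$ has no zeros on $\gamma$. Hence $\gamma$ is a
single periodic trajectory $(s(t),\eta(t))$, of minimal period $T$, say.
This gives the last claim.

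Let $\omega\in\mathbb R^n$ be the mean of the $T$-periodic function
$g(s(t))$. Then $h(\tau)=\int_0^\tau\bigl(g(s(t))-\omega\bigr)\,dt$ is
$T$-periodic, and the diffeomorphism
\[
\mathbb T^n\times(\mathbb R/T\mathbb Z)\to\mathbb T^n\times\gamma,\qquad
(\theta,\tau)\mapsto\bigl(\theta+h(\tau),s(\tau),\eta(\tau)\bigr)
\]
takes the linear flow $\dot\theta=\omega$, $\dot\tau=1$ to \eqref{N}.
\end{proof}

\section{Escaping points of nearly linear vector fields}

\begin{proposition}\label{escape}
Let the real matrix $A$ have an eigenvalue with positive real part and
an eigenvalue with negative real part. There is
$\varepsilon=\varepsilon(A)>0$ such that, for every $r>0$, if
$\|DF-A\|\le\varepsilon$ on $\overline B_r$ then almost every point of
$B_r$ is escaping.
\end{proposition}

\begin{proof}
Let $Az=\lambda z$, where $z=z_1+iz_2\ne0$ and
$\operatorname{Re}\lambda>0$. Choose $a\in(0,\operatorname{Re}\lambda)$
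so that $2a$ is not one of the finitely many eigenvalues of the operator
$X\mapsto XA+A^*X$ on real symmetric matrices. Then there is a real
symmetric $Q$ with
\begin{equation}\label{Q}
QA+A^*Q=2aQ+I .
\end{equation}
Put $q(x)=\langle Qx,x\rangle$. Multiplying \eqref{Q} by $z$ on the
right and by $\bar z^{\,T}$ on the left we get
\[
2(\operatorname{Re}\lambda-a)\bigl(q(z_1)+q(z_2)\bigr)=|z|^2>0 .
\]
So $q(v)>0$ for some $v\in\mathbb R^n$. We require that
$2\varepsilon\|Q\|\le1$.

Let $K$ be the closed set of points whose forward trajectories stay in
$\overline B_r$. For $x,y\in K$ and $s\ge0$ put
$\delta(s)=\varphi^sx-\varphi^sy$. The ball is convex, so
$\delta'=A\delta+\rho$ with $|\rho|\le\varepsilon|\delta|$. By \eqref{Q}
\[
\frac{d}{ds}\,q(\delta)=2a\,q(\delta)+|\delta|^2
+2\langle Q\delta,\rho\rangle\ \ge\ 2a\,q(\delta).
\]
Hence $q(\delta(s))\ge e^{2as}q(x-y)$. Since $\delta$ is bounded,
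$q(x-y)\le0$. Thus a line parallel to $v$ contains at most one point of
$K$, and $K$ has measure zero by Fubini's theorem. The same argument
applies to $-A$ and $-F$, and we take the smaller of the two values of
$\varepsilon$. Then almost every trajectory starting in $B_r$ reaches
$\partial B_r$ in both directions of time.

It remains to exclude tangencies. Consider the map
\[
\mathbb R\times\partial B_r\to\mathbb R^n,\qquad
(s,\sigma)\mapsto\varphi^s\sigma .
\]
The image of its derivative is
$D\varphi^s(\sigma)\bigl(\mathbb R F(\sigma)+T_\sigma\partial B_r\bigr)$.
So if $F(\sigma)$ is tangent to $\partial B_r$, then the whole trajectory
of $\sigma$ consists of critical values. By Sard's theorem \cite{Mi} the
critical values of a smooth map form a set of measure zero.
\end{proof}

\section{Robust integrability of $L-F$ systems}

We keep the terminology of \cite{W}.

\begin{definition}\rm
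A flow is {\it semi-integrable} if some nonempty open subset of its
phase space is a union of invariant tori with quasi-periodic flows. It
is {\it integrable} if this open subset can be chosen dense.
\end{definition}

The next two theorems contain Theorems 6.1 and 6.2 of \cite{W}.

\begin{theorem}\label{main1}
The $L-F$ system on $SM$ is semi-integrable when at least one point
escapes from $B_1$. It is integrable when the escaping points are dense
in $B_1$.
\end{theorem}

\begin{theorem}\label{main2}
Let $A$ and $\varepsilon$ be as in Proposition \ref{escape}, and let $L$
be arbitrary.

{\rm (a)} For $F(\xi)=A\xi$ the system is integrable on $TM$ and on $SM$.

{\rm (b)} The tori of this quadratic system are connected components of
common level sets of the real-analytic first integrals $e^{-uA}\xi$ and
$H$. On their open and dense union in $TM$ there are also $n+1$
real-analytic first integrals whose common level sets are exactly the
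tori.

{\rm (c)} If $F$ is any smooth vector field with
$\|DF-A\|\le\varepsilon$ on $\overline B_1$, then the system is
integrable on $SM$. If this bound holds on $\mathbb R^n$, then it is
integrable on $TM$.

In {\rm (a)} and {\rm (c)} the tori fill a set of full Lebesgue measure.
\end{theorem}

The two theorems are proved together.

\begin{proof}
Let $U_0$ be the set of points $(w,u;\xi,\eta)\in TM$ for which $\xi$ is
escaping from $B_r$, where $r=\sqrt{2H}$. The numbers $s_\pm$ are simple
zeros of $V_\xi-H$, and this function is negative between them. These
conditions persist under small changes of $\xi$ and $H$, so $U_0$ is
open. It is also invariant under the translations in $w$. By Theorem
\ref{torus} the open set
\[
U=\bigcup_{t\in\mathbb R}\Psi^t(U_0)=\bigcup_{p\in U_0}\mathcal T(p)
\]
is a union of invariant tori with quasi-periodic flows. Being orbits of
a group action, two of these tori are equal or disjoint.

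The set $S_rM\cap\{\eta\ne0\}$ is open and of full measure in $S_rM$.
It consists of two copies of $M\times B_r$, and in each copy $U_0$ is
the product of $M$ and the set of escaping points. Hence $U\cap S_rM$ is
nonempty, dense, or of full measure, whenever the set of escaping points
has the same property in $B_r$. This proves Theorem \ref{main1}.
Together with Proposition \ref{escape} it proves (c): for $SM$ we take
$r=1$, and for $TM$ we take all $r>0$ and use Fubini's theorem. Part (a)
is the case $DF=A$.

For (b) note that now $\varphi^s=e^{sA}$, so the invariant manifolds
$\Sigma(p)$ are the level sets of $e^{-uA}\xi$. The first claim of (b)
is then the definition of $\mathcal T(p)$. For the second claim, observe
that on each torus $u$ attains its minimum along a single set
$\mathbb T^n\times\{(u_-;\xi_-,0)\}$. The functions $(u_-,\xi_-)$ on $U$
are constant on the tori, and they separate the tori. On $U_0$ we have
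\[
u_-=u+s_-,\qquad \xi_-=e^{s_-A}\xi ,
\]
where $s_-$ is real-analytic by the implicit function theorem. These
functions are invariant under the real-analytic flow $\Psi^t$, so they
are real-analytic on all of $U$.
\end{proof}

Part (c) covers small perturbations in every $C^k$ topology with
$k\ge1$. It is false in the $C^0$ topology. Indeed, an arbitrarily
$C^0$-small change makes the field $A\xi$ vanish near the origin. There
$\xi$ and $\eta\ne0$ are constant along trajectories, so an open subset
of $SM$ consists of points whose trajectories are unbounded in $u$.

Let us finally note what has become of reversibility. The involution
$(w,u;\xi,\eta)\mapsto(-w,u;\xi,-\eta)$, on which the proof in \cite{W}
is based, acts on the plane $(s,\eta)$ by reversing the velocity. It is
the usual time reversal of Newton's equation, and the symmetric periodic
orbits of \cite{W} are the oscillations in the wells of $V_\zeta$.

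\end{document}
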